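\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\T{\mathcal{T}}
\def\fa{\mathfrak{a}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}
\def\GL{\mathrm{GL}}
\def\tors{\mathrm{tors}}
\def\disc{\mathrm{disc}}

\title{Torsion-Generated Fields and Point Counts on Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
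Kim and Yu showed that the fields generated by single torsion points
determine an elliptic curve over a number field up to isogeny, and up
to isomorphism if it has no complex multiplication. We give a short
proof of this theorem and of their criterion for two curves to have
the same torsion-generated fields. The isogeny is found by showing,
with the Hasse bound, that the reductions of the curves have equally
many points. This needs no open image theorem and no division into
CM, non-CM and mixed cases. One compactness argument then identifies
the integral Tate modules.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a number field with algebraic closure $\overline K$.
How much of a curve over $K$ can be recovered from the fields of
definition of its points? For elliptic curves, Kim and Yu \cite{ky}
recently showed that the torsion points already determine the isogeny
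class, whereas all the algebraic points together may fail to determine
the $j$-invariant. The purpose of this paper is to give a simpler
proof of their rigidity results, with no loss of generality.

\begin{defn}
For an elliptic curve $E/K$, we consider two sets of subfields of
$\overline K$:
$$
\cL(E;K)=\{K(P):P\in E(\overline K)\},\qquad
\T(E;K)=\{K(P):P\in E(\overline K)_{\tors}\}.
$$
\end{defn}

The first set makes sense for any variety. It was introduced by Mazur
and Rubin, who asked whether it determines a smooth projective curve
over $\overline K$ \cite[Question~1.9]{ds}. The second is the subject
of the following theorem, on which the other rigidity statements rest.

\begin{thm}[{\cite[Theorem~1.4]{ky}}]\label{thm:isogeny}
If $E_1,E_2$ are elliptic curves over $K$ and
$\T(E_1;K)\setminus\T(E_2;K)$ is finite, then $E_1$ and $E_2$ are
$K$-isogenous.
\end{thm}

Within an isogeny class, the relevant invariant is the \emph{content}
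$c_K(E_1,E_2)$, the greatest common divisor of the degrees of all
$K$-isogenies $E_1\to E_2$.

\begin{thm}[{\cite[Theorem~1.6 and Remark~4.5]{ky}}]\label{thm:content}
Two $K$-isogenous elliptic curves satisfy $c_K(E_1,E_2)=1$ if and only
if, for each $m\geq1$, some $K$-isogeny $E_1\to E_2$ has degree prime
to $m$. In that case $\cL(E_1;K)=\cL(E_2;K)$ and $\T(E_1;K)=\T(E_2;K)$.
\end{thm}

\begin{thm}[{\cite[Theorems~1.7 and~4.7]{ky}}]\label{thm:criterion}
For elliptic curves $E_1,E_2$ over $K$ with
$\End_K(E_i)=\End_{\overline K}(E_i)$, these conditions are equivalent:
\begin{enumerate}
\item $\T(E_1;K)\setminus\T(E_2;K)$ is finite;
\item $\T(E_1;K)=\T(E_2;K)$;
\item $E_1$ and $E_2$ are $K$-isogenous and $c_K(E_1,E_2)=1$.
\end{enumerate}
They imply $\cL(E_1;K)=\cL(E_2;K)$. For curves without complex
multiplication \textup{(CM)}, they hold exactly when $E_1$ and $E_2$
are $K$-isomorphic.
\end{thm}

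For CM curves, content one does not force an isomorphism, and so the
question of Mazur and Rubin has a negative answer.

\begin{thm}[{\cite[Theorem~1.8]{ky}}]\label{thm:CM}
To each prime $q\equiv1\pmod4$ one can attach a number field $K_q$ and
elliptic curves $E_{1,q},E_{2,q}$ over $K_q$ with
$\cL(E_{1,q};K_q)=\cL(E_{2,q};K_q)$, in such a way that no two of the
curves $E_{i,q}$ are isomorphic over $\overline\Q$.
\end{thm}

Most of the work in \cite{ky} goes into Theorems~\ref{thm:isogeny}
and~\ref{thm:criterion}, and these are the theorems for which we give
new proofs. In \cite{ky}, Theorem~\ref{thm:isogeny} is split into three
cases, each relying on Serre's determination of the mod-$\ell$ Galois
images for large $\ell$. The non-CM case also uses the classification
of the automorphisms of $\GL_2(\F_\ell)$. The CM case compares Cartan
subgroups and then descends an isogeny in two stages.
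Theorem~\ref{thm:criterion} is deduced from adelic openness by two
further arguments, one with CM and one without.

Our proof of Theorem~\ref{thm:isogeny} treats all curves at once and
does not determine any Galois image. Ramification at $\ell$ shows
that, for large $\ell$, if a point of order $\ell^k$ and a torsion
point $Q$ generate the same field, then $\ell^k$ divides the order of
$Q$ (Lemma~\ref{lem:order}). Now reduce modulo a good place, and let
$N_1,N_2$ be the numbers of points of the two curves over an extension
of the residue field. Apart from finitely many primes, $N_2$ kills the
group of points of the first curve, so that
$$
N_1\mid (N_1-N_2)^2 .
$$
The quotient is bounded by Hasse's theorem. Varying the extension
shows that it is zero (Lemma~\ref{lem:count}), and Faltings' theorem
gives the isogeny directly over $K$. For Theorem~\ref{thm:criterion},
we match the points $p^{-n}x$ of $E_1$ with points $p^{-n}y_n$ of $E_2$
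and pass to a limit $y$ of the $y_n$. The assignment $x\mapsto y$
extends to an isomorphism of Tate modules
(Proposition~\ref{prop:tate}). This step uses openness of the $p$-adic
image for one prime $p$ at a time, and not the adelic theorem.

Two ideas in this argument come from \cite{ky}: detecting $\ell$ in the
order of a point through the ramification of $K(\mu_\ell)$
\cite[Lemma~2.3]{ky}, and testing stabilizers against Galois elements
of the form $1+p^na$ \cite[Proposition~2.10 and Theorem~4.7]{ky}.
Using the finiteness of an isogeny class to produce endomorphisms goes
back to Tate \cite{tate} and Serre \cite[IV, \S2.1]{serre68}. Comparing
the exponent of a group of points with the Hasse bound is also
familiar; see for instance \cite{duke}.

Several related isogeny criteria are known. Hall and Perucca \cite{hp}
recover the isogeny class from the prime divisors of the point counts,
using Serre's open image theorem. Lombardo \cite{lombardo} considers
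the analogous problem for full division fields. The closest relatives
of Lemma~\ref{lem:count} are the divisibility criterion of Bogomolov,
Korotiaev and Tschinkel \cite{bkt}, based on \cite{cz}, and Magagna's
bound for the greatest common divisor of two point counts
\cite[Theorem~5]{magagna}. Both depend on the subspace theorem, which
we do not need.

Section~\ref{sec:torsion} contains the new arguments.
Section~\ref{sec:criteria} deduces Theorem~\ref{thm:criterion}. For
completeness it also proves Theorems~\ref{thm:content}
and~\ref{thm:CM}; there the arguments of \cite{ky} are already short,
and we follow them with one small shortcut. We end with an example
showing that the endomorphism hypothesis in
Theorem~\ref{thm:criterion} cannot be removed.

As usual, $G_K=\Gal(\overline K/K)$, $T_pE$ is the $p$-adic Tate
module, and $V_pE=T_pE\otimes\Q_p$. Besides the basic theory of
elliptic curves \cite{silverman}, we use three published results.
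\begin{itemize}
\item[(Sh)] (Shafarevich; \cite[Corollary~IX.6.2]{silverman}.)
A $K$-isogeny class of elliptic curves contains finitely many
$K$-isomorphism classes.
\item[(Fa)] (Faltings; \cite[\S5, Korollar~1 and~2]{faltings}.)
For every prime $p$,
$$
\Hom_K(E_1,E_2)\otimes\Z_p\simeq\Hom_{G_K}(T_pE_1,T_pE_2).
$$
If the reductions of $E_1$ and $E_2$ have equally many points at all
but finitely many places, then the curves are $K$-isogenous.
\item[(Op)] (\cite[IV, \S2.2]{serre68} without CM; classical CM theory
otherwise, see \cite[\S4.5]{serre72}.)
Suppose $\End_K(E)=\End_{\overline K}(E)$. For every prime $p$ there
is a $\Q_p$-subalgebra $A\subseteq\End(V_pE)$ such that $V_pE$ is a
cyclic $A$-module and the image of $G_K$ is an open subgroup of
$A^\times$. Namely, $A=\End(V_pE)$ without CM, and
$A=\End_K(E)\otimes\Q_p$ with CM.
\end{itemize}
The last of these is not used for Theorem~\ref{thm:isogeny}.

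\section{Torsion-generated fields}\label{sec:torsion}

We prove one lemma over number fields and one over finite fields.
Together they give the isogeny theorem, after which we turn to the
Tate modules.

\subsection{Preliminary lemmas}

\begin{lem}\label{lem:order}
For elliptic curves $E,E'$ over $K$, there is a finite set of primes
$S(E,E')$ with the following property. Let $P\in E(\overline K)$ have
order $\ell^k$, where $\ell\notin S(E,E')$ is prime, and let
$Q\in E'(\overline K)$ have finite order $n$. If $K(P)\subseteq K(Q)$,
then $\ell^k\mid n$.
\end{lem}

\begin{proof}
Embed $\cO=\End_K(E)$ in $K$ by its action on an invariant
differential. By (Sh), there is an integer $d\geq1$ such that every
curve $K$-isogenous to $E$ has a $K$-isogeny to $E$ of degree dividing
$d$. Let $S(E,E')$ consist of the primes that divide
$2d\,\disc(\cO)\,\disc(K)$ or lie below a place of bad reduction of $E$
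or $E'$. Then $\cO\otimes\Z_{(\ell)}$ is integrally closed, and
$w(\ell)=1$ for each normalized valuation $w$ of $K$ above $\ell$.
We may assume $k\geq1$.

Let $W$ be the group generated by the conjugates of $P$. A composite
$E\to E/W\to E$, with second map of degree dividing $d$, is an element
$\alpha\in\cO$ whose kernel has $\ell$-primary part $W$. Since $\alpha$
kills $P$ and $\ell^{k-1}$ does not,
$\ell^{k-1}/\alpha\notin\cO\otimes\Z_{(\ell)}$. Hence $w(\alpha)\geq k$
for some $w\mid\ell$, and we can write $\alpha/\ell^k=\gamma/\beta$
with $\beta,\gamma\in\cO$ and $w(\beta)=0$. From
$\alpha\beta=\gamma\ell^k$ we get $\beta E[\ell^k]\subseteq W$.

Let $I\subseteq G_K$ be an inertia group at $w$, and let $\chi$ be the
$\ell$-adic cyclotomic character. We claim that
\begin{equation}\label{eq:inertia}
\sigma\in I\text{ acts trivially on }E'[n]
\quad\Longrightarrow\quad
\chi(\sigma)\equiv1\pmod{\ell^k}.
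\end{equation}
Such a $\sigma$ fixes every conjugate of $Q$, hence every point of
$W$. So for $R\in E[\ell^k]$, the point $\sigma R-R$ is killed by
$\beta$. It also reduces to zero, because $\sigma\in I$. But $\beta$ is
injective on the kernel of reduction: as $w(\beta)=0$, it is an
automorphism of the formal group. Thus $\sigma$ is trivial on
$E[\ell^k]$, and the Weil pairing gives \eqref{eq:inertia}.

Since $\ell$ is odd and unramified in $K$, there is $\tau\in I$ such
that $\chi(\tau)$ topologically generates $\Z_\ell^\times$. Write
$n=\ell^jm$ with $\ell\nmid m$. By good reduction $\tau$ is trivial on
$E'[m]$, so \eqref{eq:inertia} forces $j\geq1$. The determinant of
$\tau$ on $E'[\ell]$ is a nonsquare in $\F_\ell$, so its two
eigenvalues in $\F_{\ell^2}^\times$ are distinct. Therefore
$\tau^{\ell^2-1}$ is trivial on $E'[\ell]$, and
$\tau^{(\ell^2-1)\ell^{j-1}}$ is trivial on $E'[n]$. By
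\eqref{eq:inertia}, $(\ell-1)\ell^{k-1}$ divides
$(\ell^2-1)\ell^{j-1}$, that is, $k\leq j$.
\end{proof}

Lemma~\ref{lem:order} also follows from Serre's theorem on homotheties
\cite[Th\'eor\`eme~3]{wintenberger} applied to $E\times E'$. The direct
proof avoids that much deeper result.

\begin{lem}\label{lem:count}
Let $C_1,C_2$ be elliptic curves over $\F_q$, put
$N_i(r)=\#C_i(\F_{q^r})$, and let $S$ be a finite set of primes.
Suppose that $N_2(r)$ kills the $\ell$-primary part of $C_1(\F_{q^r})$
for all $r\geq1$ and all primes $\ell\notin S$. Then $N_1(1)=N_2(1)$.
\end{lem}

\begin{proof}
By Hasse's theorem, $N_i(r)=q^r+1-\pi_i^r-\bar\pi_i^r$, where $\pi_i$
is an algebraic integer of degree at most $2$ with $|\pi_i|=\sqrt q$.
Put $c=N_1(1)$ and
$$
J(r)=\frac{c^2\,(N_1(r)-N_2(r))^2}{N_1(r)},
\qquad\text{so that}\qquad
0\leq J(r)\leq\frac{16c^2q^r}{(q^{r/2}-1)^2}<200c^2 .
$$
Enlarge $S$ to contain a prime $\lambda>200c^2$, and put
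$M=\prod_{\ell\in S}\ell(\ell^2-1)$. From now on $r=1+Mt$ with
$t\geq0$ an integer.

First, $J(r)$ is an integer. For $\ell\in S$, the degree over $\F_q$
of a point of order $\ell^k$ divides $\#\GL_2(\Z/\ell^k\Z)$, which is
prime to $r$. So the $\ell$-primary part of $C_1(\F_{q^r})$ lies in
$C_1(\F_q)$ and is killed by $c$. With the hypothesis, this shows that
$cN_2(r)$, and hence $c(N_1(r)-N_2(r))$, kills $C_1(\F_{q^r})$. This
group is generated by two elements, so its order $N_1(r)$ divides the
square of any integer that kills it.

Next, $J(r)=J(1)$. Modulo a prime above $\lambda$, the numbers
$\pi_i,\bar\pi_i,q$ lie in $\F_{\lambda^2}$. As
$r\equiv1\pmod{\lambda^2-1}$, we get $N_i(r)\equiv N_i(1)\pmod\lambda$.
Since $\lambda\nmid N_1(1)$, the integers $J(r)$ and $J(1)$ are
congruent modulo $\lambda$, and both lie in $[0,\lambda)$.

Finally, the equality $J(r)=J(1)$ can be written as
$$
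c^2(\pi_1^r+\bar\pi_1^r-\pi_2^r-\bar\pi_2^r)^2
-J(1)\,(q^r-\pi_1^r-\bar\pi_1^r)=J(1).
$$
As a function of $t$, the left side is a linear combination of
sequences $z^t$ with $|z|>1$, and the right side is a multiple of
$1^t$. Geometric sequences with distinct ratios are linearly
independent. Hence $J(1)=0$, which is the assertion.
\end{proof}

\subsection{Recovering the point counts}

Suppose that $\T(E_1;K)\setminus\T(E_2;K)$ is finite. Each field in
this set contains only finitely many torsion points of $E_1$. So all
but finitely many torsion points $P$ of $E_1$ have a \emph{partner},
by which we mean a torsion point $Q$ of $E_2$ with $K(Q)=K(P)$.

\begin{proof}[Proof of Theorem~\ref{thm:isogeny}]
Fix a place of $K$ at which both curves have good reduction. Let
$\F_q$ be its residue field, $C_1,C_2$ the reduced curves, and
$\sigma\in G_K$ a Frobenius element. Let $S$ consist of $S(E_1,E_2)$,
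the prime dividing $q$, and the primes dividing the order of some
torsion point of $E_1$ without a partner. For $\ell\notin S$ and
$r\geq1$, reduction identifies the points of $E_i[\ell^\infty]$ fixed
by $\sigma^r$ with the $\ell$-primary part of $C_i(\F_{q^r})$.

Let $P$ be such a point on $E_1$, of order $\ell^k>1$, and let $Q$ be
a partner of $P$. Then $\sigma^r$ fixes $Q$, and by
Lemma~\ref{lem:order} some multiple of $Q$ has order $\ell^k$. Thus
$\ell^k$ divides $\#C_2(\F_{q^r})$. Lemma~\ref{lem:count} now gives
$\#C_1(\F_q)=\#C_2(\F_q)$. This holds at every good place, so the
curves are $K$-isogenous by (Fa).
\end{proof}

\subsection{From isogeny to isomorphism of Tate modules}

\begin{prop}\label{prop:tate}
Suppose that $\End_K(E_i)=\End_{\overline K}(E_i)$ for $i=1,2$ and
that $\T(E_1;K)\setminus\T(E_2;K)$ is finite. Then
$T_pE_1\simeq T_pE_2$ as $\Z_p[G_K]$-modules for every prime $p$.
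\end{prop}

\begin{proof}
By Theorem~\ref{thm:isogeny}, we may regard $\Lambda_i=T_pE_i$ as
lattices in the same representation $V=V_pE_2$, with
$E_i[p^\infty]=V/\Lambda_i$. Take $A\subseteq\End(V)$ as in (Op), and
choose $x\in\Lambda_1$ with $Ax=V$. The orders of the points
$P_n=p^{-n}x\bmod\Lambda_1$ tend to infinity, so $P_n$ has a partner
$Q_n$ for all large $n$. Write the $p$-primary component of $Q_n$ as
$p^{-n}y_n\bmod\Lambda_2$, with $y_n\in V$.

Every multiple of $Q_n$ is defined over $K(P_n)$. By
Lemma~\ref{lem:order}, the prime factors of the order of $Q_n$
therefore lie in the fixed finite set $S=S(E_2,E_1)\cup\{p\}$. Let
$H\subseteq G_K$ be the open subgroup acting trivially on $E_2[\ell]$
for all $\ell\in S$. For $\ell\in S$, the image of $H$ in
$\Aut(T_\ell E_2)$ is a pro-$\ell$ group. As the primes are distinct,
the image of $H$ in $\prod_{\ell\in S}\Aut(T_\ell E_2)$ is the product
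of these groups. The factor at $p$ is open in $A^\times$ by (Op).

Fix $a\in A$. For all large $n$, we can thus find $\sigma\in H$ that
acts as $1+p^na$ on $V$ and fixes the prime-to-$p$ component of $Q_n$.
Then
$$
\sigma P_n-P_n=ax\bmod\Lambda_1,\qquad
\sigma Q_n-Q_n=ay_n\bmod\Lambda_2 .
$$
Since $P_n$ and $Q_n$ have the same stabilizer, $ax\in\Lambda_1$ if and
only if $ay_n\in\Lambda_2$, once $n$ is large in terms of $a$. The case
$a=1$ shows that $y_n$ eventually lies in the compact set $\Lambda_2$.
Let $y$ be the limit of a convergent subsequence. Because $\Lambda_2$
is open and closed in $V$,
\begin{equation}\label{eq:limit}
ax\in\Lambda_1\quad\Longleftrightarrow\quad ay\in\Lambda_2
\qquad\text{for every }a\in A.
\end{equation}
Applying \eqref{eq:limit} to $p^{-j}a$ for all $j$ shows that $ax=0$ if
and only if $ay=0$. Hence $ax\mapsto ay$ is a well-defined injective
$A$-linear map $V\to V$, and so is bijective. It carries $\Lambda_1$
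onto $\Lambda_2$ by \eqref{eq:limit}, and it commutes with $G_K$, which
acts through $A$.
\end{proof}

\section{Criteria for equality and CM examples}\label{sec:criteria}

\subsection{Isogenies of degree prime to a given integer}

\begin{proof}[Proof of Theorem~\ref{thm:content}]
If there are $K$-isogenies of degree prime to every $m$, the content
is clearly $1$. Conversely, suppose that $c_K(E_1,E_2)=1$. It suffices
to treat squarefree $m>1$. For each prime $p\mid m$, choose a
$K$-isogeny $\phi_p$ of degree prime to $p$, and set
$$
\phi=\sum_{p\mid m}(m/p)\,\phi_p .
$$
On $E_1[p]$ this map equals $(m/p)\phi_p$, which is injective there.
So $\phi$ is an isogeny of degree prime to $m$.

Now let $P\in E_1(\overline K)$. The set
$\{\sigma P-P:\sigma\in G_K\}$ is finite, so some $m\geq1$ kills all of
its torsion elements. Take a $K$-isogeny $\phi$ of degree prime to
$m$. If $\sigma$ fixes $\phi(P)$, then $\sigma P-P\in\ker\phi$ is
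killed by both $\deg\phi$ and $m$, so $\sigma$ fixes $P$. Hence
$K(\phi(P))=K(P)$, and $\phi(P)$ is torsion if $P$ is. This gives one
inclusion for both $\cL$ and $\T$. Dual isogenies show that
$c_K(E_2,E_1)=1$, which gives the other.
\end{proof}

\subsection{Curves whose endomorphisms are defined over $K$}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Theorem~\ref{thm:content}, (iii) implies (ii) and the equality of
the sets $\cL$. Clearly (ii) implies (i). Assume (i), and let $p$ be a
prime. Proposition~\ref{prop:tate} gives a $G_K$-isomorphism
$T_pE_1\to T_pE_2$, and by (Fa) it is congruent modulo $p$ to the map
induced by some $\phi\in\Hom_K(E_1,E_2)$. Then $\phi$ is injective on
$E_1[p]$, so it is an isogeny of degree prime to $p$. This proves
(iii).

For $K$-isogenous curves without CM, we have
$\Hom_K(E_1,E_2)=\Z\phi_0$ for some isogeny $\phi_0$. The content is
then $\deg\phi_0$, which equals $1$ exactly when the curves are
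$K$-isomorphic.
\end{proof}

\subsection{CM examples}

\begin{proof}[Proof of Theorem~\ref{thm:CM}]
Following \cite{ky}, take $\cO=\Z[\sqrt{-q}]$ and its ideal
$\fa=(2,1+\sqrt{-q})$ of index $2$. No element of $\cO$ has norm $2$,
so $\fa$ is not principal and $\C/\cO\not\simeq\C/\fa$. A nonzero
$\beta\in\fa$ defines an isogeny $\C/\cO\to\C/\fa$ of degree
$[\fa:\beta\cO]=|\beta|^2/2$. For $\beta=2$ and $\beta=1+\sqrt{-q}$ the
degrees are $2$ and the odd number $(q+1)/2$. The two curves have CM,
so they and these two isogenies descend to a number field $K_q$. The
resulting curves $E_{1,q},E_{2,q}$ have content $1$, and
Theorem~\ref{thm:content} applies. Curves belonging to different $q$
are distinguished by their geometric endomorphism algebras
$\Q(\sqrt{-q})$.
\end{proof}

\begin{rem}
Without the endomorphism hypothesis, (ii) does not imply (iii) in
Theorem~\ref{thm:criterion}. Let $K=\Q(\mu_5)$ and $F=K(\sqrt{-5})$, a
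quadratic extension of $K$. The curve $\C/\Z[\sqrt{-5}]$ has
$j$-invariant in $\Q(\sqrt5)\subset K$, so it has a model $E_1/K$. Let
$E_2$ be its twist by $F/K$, with $F$-isomorphism
$\iota\colon E_1\to E_2$. The nontrivial element of $\Gal(F/K)$ negates
both $\iota$ and $[\sqrt{-5}]$. Hence $\Hom_K(E_1,E_2)$ is generated by
$\phi=\iota\circ[\sqrt{-5}]$, and $c_K(E_1,E_2)=5$.

Any $\sigma\in G_K\setminus G_F$ anticommutes with $[\sqrt{-5}]$ on
$V_5E_i$, so it has trace $0$. Its determinant is $1$ modulo $5$, so it
fixes no point of order $5$. Thus the field of any torsion point of
order divisible by $5$, on either curve, contains $F$. On such points
the bijection $\iota$ preserves fields of definition, and on the
torsion points of order prime to $5$ the bijection $\phi$ does.
Therefore $\T(E_1;K)=\T(E_2;K)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bkt}
F.~Bogomolov, M.~Korotiaev and Y.~Tschinkel,
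\emph{A Torelli theorem for curves over finite fields},
Pure Appl. Math. Q. \textbf{6} (2010), 245--294.

\bibitem{cz}
P.~Corvaja and U.~Zannier,
\emph{Finiteness of integral values for the ratio of two linear
recurrences}, Invent. Math. \textbf{149} (2002), 431--451.

\bibitem{duke}
W.~Duke,
\emph{Almost all reductions modulo $p$ of an elliptic curve have a
large exponent}, C. R. Math. Acad. Sci. Paris \textbf{337} (2003),
689--692.

\bibitem{faltings}
G.~Faltings,
\emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{hp}
C.~Hall and A.~Perucca,
\emph{Radical characterizations of elliptic curves},
arXiv:1109.2440.

\bibitem{ky}
M.~Kim and M.~Yu,
\emph{Fields generated by a single point on elliptic curves},
arXiv:2611.07259.

\bibitem{lombardo}
D.~Lombardo,
\emph{Non-isogenous abelian varieties sharing the same division
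fields}, arXiv:2108.04270.

\bibitem{magagna}
C.~Magagna,
\emph{A lower bound for the $r$-order of a matrix modulo $N$},
arXiv:math/0610277.

\bibitem{ds}
B.~Mazur and K.~Rubin,
\emph{Diophantine stability} (with an appendix by M.~Larsen),
Amer. J. Math. \textbf{140} (2018), 571--616.

\bibitem{serre68}
J.-P.~Serre,
\emph{Abelian $\ell$-adic representations and elliptic curves},
Benjamin, New York, 1968.

\bibitem{serre72}
J.-P.~Serre,
\emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes
elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{silverman}
J.~H.~Silverman,
\emph{The arithmetic of elliptic curves}, 2nd ed.,
Grad. Texts in Math. 106, Springer, 2009.

\bibitem{tate}
J.~Tate,
\emph{Endomorphisms of abelian varieties over finite fields},
Invent. Math. \textbf{2} (1966), 134--144.

\bibitem{wintenberger}
J.-P.~Wintenberger,
\emph{D\'emonstration d'une conjecture de Lang dans des cas
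particuliers}, J. Reine Angew. Math. \textbf{553} (2002), 1--16.

\end{thebibliography}

\end{document}
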